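\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}
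\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \underline{#2}\par\nobreak\smallskip}

\begin{document}
\title[Polynomial rings of invariants]{Reflecting Hyperplanes, Singular Loci and Polynomial Rings of Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset GL(V)$ be a finite group, with $\dim_FV=n$ and $\Char F=p>0$. The stabilizers of the reflecting hyperplanes define a module $L(G)$ of differential forms. On a general plane it becomes free, with generators of degrees $a_1,\dots,a_n$.

\smallskip\noindent\textbf{Theorem A.} \emph{One always has $a_1\cdots a_n\le|G|$, with equality if and only if $S(V)^G$ is a polynomial ring. This holds if and only if $G$ is generated by pseudo-reflections, the stabilizers of subspaces of codimension $2$ have polynomial invariants, and $L(G)$ is free.}

\smallskip\noindent\textbf{Theorem B.} \emph{For a $p$-group with $n\ge4$, $S(V)^G$ is a polynomial ring if and only if it is Cohen-Macaulay and its non-smooth locus has dimension less than $n/2$.}

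\smallskip\noindent Theorem B was known with ``at most $1$'' in place of ``less than $n/2$''.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $F$ be a field of characteristic $p>0$, $V$ an $F$-vector space of dimension $n\ge2$, and $G\subset GL(V)$ a finite group. For a subspace $U\subset V^*$, write $G_U$ for its pointwise stabilizer. We ask when the invariants $S(V)^G$ of the symmetric algebra form a polynomial ring. If $p\nmid|G|$, the theorem of Shephard-Todd, Chevalley and Serre says that this happens exactly for groups generated by pseudo-reflections. In general only the following part remains true.

\begin{theorem}[Serre \cite{Se}]
If $S(V)^G$ is a polynomial ring, then $G$ is generated by pseudo-reflections and every $S(V)^{G_U}$ is a polynomial ring.
\end{theorem}

Nakajima \cite{N} answered the question for $p$-groups over $\mathbb F_p$. Kemper and Malle \cite{KM} proved a converse of Serre's theorem for irreducible groups, and Chen has recently extended it to all groups.

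\begin{theorem}[Chen \cite{Ch}]
If $G$ is generated by pseudo-reflections and $S(V)^{G_U}$ is a polynomial ring for all $U\neq0$, then $S(V)^G$ is a polynomial ring.
\end{theorem}

This gives no information when $G$ fixes a non-zero point of $V^*$, as every $p$-group does. For $p$-groups, Chen shows that polynomiality is equivalent to $S(V)^G$ being a direct summand of $S(V)$. There is also the following criterion, which is our starting point.

\begin{theorem}[Braun \cite{Br}]
Let $G$ be a $p$-group and $n\ge4$. Then $S(V)^G$ is a polynomial ring if and only if it is Cohen-Macaulay and $S(V)^{G_U}$ is a polynomial ring whenever $\dim_FU=2$.
\end{theorem}

Both of these criteria presuppose a knowledge of the invariants of large subgroups. Our main result decides the question, for every finite group, from the order of $G$ and the stabilizers of \emph{hyperplanes}. The latter always have polynomial invariants (Lemma \ref{local}).

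\begin{definition}
Identify the module of differentials of $S(V)$ with $S(V)\otimes V$, graded so that $\deg df=\deg f$. For a reflecting hyperplane $H\subset V^*$, let $L_H$ be the submodule generated by the $df$ with $f\in S(V)^{G_H}$. Set
$$L(G):=\bigcap_HL_H\subseteq S(V)\otimes V .$$
Call a $2$-dimensional subspace $\Pi\subset V^*\otimes\bar F$ a \emph{general plane} if it lies in no reflecting hyperplane, and meets only in $0$ every fixed space of codimension $\ge2$ of a subgroup of $G$. Let $B=\bar F[t_1,t_2]$ be its coordinate ring, and let $L_\Pi\subseteq B\otimes V$ be the intersection of the $B$-modules generated by the images of the $L_H$. This is a reflexive graded $B$-module of rank $n$, so it is free. We denote the degrees of a homogeneous basis by $a_1,\dots,a_n$.
\end{definition}

For instance, suppose $G_H$ is generated by a diagonalizable element of order $e$, with eigenvector $r\notin H$, and let $\alpha$ be an equation of $H$. Then $L_H$ consists of the forms $\theta$ such that $\alpha^{e-1}$ divides $\theta(r)$. Finding the $a_i$ is a problem of linear algebra on binary forms.

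\begin{theorema}
Let $G\subset GL(V)$ be any finite group and $\Pi$ any general plane. Then $a_1\cdots a_n\le|G|$, and the following are equivalent:
\begin{enumerate}
\item $S(V)^G$ is a polynomial ring;
\item $a_1\cdots a_n=|G|$;
\item $G$ is generated by pseudo-reflections, $S(V)^{G_U}$ is a polynomial ring for each $U\subset V^*$ of codimension $2$, and $L(G)$ is free.
\end{enumerate}
In this case $a_1,\dots,a_n$ are the degrees of the basic invariants.
\end{theorema}

Unlike the familiar test on a product of degrees \cite[Thm.~3.9.4]{DK}, condition (2) does not involve any invariant of $G$. The theorem is a modular converse to the freeness theorems of Saito and Terao for reflection arrangements (see \cite{OT}). This is most visible in the following case.

\begin{corollary}
Let $p$ be odd and suppose that $G$ preserves a non-degenerate symmetric bilinear form. Then $S(V)^G$ is a polynomial ring if and only if the arrangement of reflecting hyperplanes is free, with exponents $m_i$ satisfying $\prod(m_i+1)=|G|$.
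\end{corollary}

We then ask how much of Braun's hypothesis on stabilizers is needed.

\begin{theoremb}
Let $G\subset GL(V)$ be a finite $p$-group and $n\ge4$. Then $S(V)^G$ is a polynomial ring if and only if:
\begin{enumerate}
\item $S(V)^{G_U}$ is a polynomial ring for each $U\subset V^*$ with $\dim_FU=\lceil n/2\rceil$, and
\item $S(V)^G$ is Cohen-Macaulay.
\end{enumerate}
Condition (1) holds exactly when the non-smooth locus has dimension $<n/2$.
\end{theoremb}

It follows from a statement about the singularities themselves.

\begin{theoremc}
Let $G$ be a finite $p$-group with $S(V)^G$ Cohen-Macaulay. Let $Z$ be an irreducible component of the non-smooth locus, of codimension at least $3$. Then $\dim Z\ge n/2$, and $S(V)^G$ is a complete intersection at the generic point of $Z$.
\end{theoremc}

Here is an outline of the proofs. For Theorem A we expand the elements of $B\otimes S(V)^G$ along the graph of the quotient map on $\Pi$. Their leading forms lie in the symmetric algebra of $L_\Pi$, which gives the inequality. When equality holds, almost all monomials occur in leading forms. The Cartier operator turns a suitable one of very high order into one of order $1$, and so produces the basic invariants. For Theorem C we use Braun's chain of hypersurface sections, choosing each section to contain the singular locus. Cutting further, we reach a Hopf algebra, and this gives the complete intersection property. The dimension bound then comes from an identity of Hilbert series.

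Several ideas are borrowed. Modular differential forms are studied one hyperplane at a time in \cite{HS}, and freeness is tested by restriction in \cite{Yo}. The counting of leading monomials comes from the theory of Newton-Okounkov bodies \cite{KK}. The use of the Cartier operator on jets is modelled on \cite{MS} and on the characterizations of projective space in \cite{Mu}, \cite{Zh}. Proposition \ref{free} is a formal functions argument in the manner of \cite{Ha}.

We close with examples. There are $p$-groups whose invariants form a hypersurface with singular locus of any prescribed codimension $\ge2$. So no fixed codimension can be used in Theorem B(1), and freeness in Theorem A(3) cannot be replaced by the Cohen-Macaulay property. For $p=2$ and $4\le n\le7$ the number $\lceil n/2\rceil$ is best possible. We do not know whether it is best possible for large $n$, nor whether Theorem B has an analogue beyond $p$-groups.

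\begin{convention}
In the proofs $F$ is algebraically closed. This is harmless. The ring and module properties involved are unaffected by field extension, and fixed spaces of subgroups are defined over the original field. Moreover, by Serre's theorem, polynomiality for $G_U$ passes to larger subspaces.
\end{convention}

\section{\bf Theorem A}

\begin{notation}
Set $S:=S(V)$, $R:=S^G$, $X:=V^*=\spec S$, $Y:=\spec R$, and let $\pi:X\to Y$ be the quotient map. The stabilizer of $x\in X$ is $G_x$. Hilbert series $\Hilb(M)$ are written in the variable $\lambda$. Recall that $(1-\lambda)^n\Hilb(R)\to1/|G|$ as $\lambda\to1$.
\end{notation}

The first lemma is well known \cite{K2}.

\begin{Lemma}\label{local}
Let $x\in X$.
\begin{enumerate}
\item The map $X/G_x\to Y$ is \'etale at the image of $x$.
\item $Y$ is regular (Cohen-Macaulay, a complete intersection) at $\pi(x)$ if and only if $S^{G_x}$ is a polynomial ring (Cohen-Macaulay, a complete intersection).
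\item $\pi^{-1}(\Sing Y)$ is the union of the fixed spaces $U$ of subgroups for which $S^{G_U}$ is not a polynomial ring.
\item $S^{G_H}$ is a polynomial ring for each hyperplane $H$.
\end{enumerate}
\end{Lemma}

\pf Item (1) is standard. Translation by $x$ commutes with $G_x$ and takes the origin to $x$, which gives (2). A general point of a subspace $U$ has stabilizer $G_U$. This gives (3), and also (4) because $Y$ is normal.\eop

We treat two situations together:
\begin{enumerate}
\item[(a)] $\Pi$ is a general plane and $\Pi^\circ:=\Pi-\{0\}$;
\item[(b)] $\Pi:=X$, $\Pi^\circ:=\pi^{-1}(Y_{\rm reg})$ and $L_\Pi:=L(G)$.
\end{enumerate}
Put $B:=F[\Pi]$. In case (a), each point of $\Pi^\circ$ has stabilizer $1$ or $G_H$ for a hyperplane $H$. So in both cases $\pi(\Pi^\circ)\subseteq Y_{\rm reg}$, and $\mathcal E:=\pi^*\Omega_Y|_{\Pi^\circ}$ is locally free of rank $n$.

\begin{Lemma}\label{sheaf}
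$\Gamma(\Pi^\circ,\mathcal E)=L_\Pi$.
\end{Lemma}

\pf A general point of $\Pi$ has trivial stabilizer, so $\mathcal E\subseteq\mathcal O\otimes V$. Let $x\in\Pi^\circ$ have stabilizer $1$ or $G_H$. By Lemma \ref{local}(1), $\mathcal E_x$ is generated by the differentials of the $G_x$-invariants. For a reflecting hyperplane $H'$ missing $x$, the module $L_{H'}$ generates all of $\mathcal O_x\otimes V$. Hence $\mathcal E$ and $L_\Pi$ agree at $x$. The other points of $\Pi$ form a set of codimension $\ge2$, and both modules are reflexive.\eop

Assume from now on that $L_\Pi$ is free, as it is in case (a). Let $\xi_1,\dots,\xi_n$ be a homogeneous basis, of degrees $a_1,\dots,a_n$. Set
$$C:=B\otimes R,\qquad I:=\ker(C\to B),\quad b\otimes f\mapsto b\cdot f|_\Pi .$$
Thus $I$ is the ideal of the graph of $\pi|_\Pi$ in $\Pi\times Y$. Over $\Pi^\circ$ this graph is a section of the smooth map $\Pi^\circ\times Y_{\rm reg}\to\Pi^\circ$, and its conormal bundle is $\mathcal E$. If $f\in C$ vanishes to order exactly $m$ along the graph, it has a non-zero \emph{leading form} in
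$$\Gamma(\Pi^\circ,\Sym^m\mathcal E)=\Sym^m_B(L_\Pi).$$
Taking leading forms is multiplicative and preserves degrees. So the graded ring associated with the order of vanishing is a subalgebra
\begin{equation}\label{gr}
\gr C\subseteq B[\xi_1,\dots,\xi_n],\qquad\text{with }\Hilb(\gr C)=\Hilb(C).
\end{equation}

\begin{Lemma}\label{ineq}
We have $a_1\cdots a_n\le|G|$. If every $\xi_i$ lies in $\gr C$, then $R$ is a polynomial ring.
\end{Lemma}

\pf By (\ref{gr}), $\Hilb(R)\le\prod(1-\lambda^{a_i})^{-1}$ for $0<\lambda<1$. Letting $\lambda\to1$ gives the inequality. Suppose $f_i\in C$ is homogeneous with leading form $\xi_i$. The filtration is finite in each degree, so $C=B[f_1,\dots,f_n]$. Hence the $n$-dimensional ring $R=C/B_+C$ is generated by $n$ elements.\eop

In the next two results we are in case (a), so $B=F[t_1,t_2]$.

\begin{Lemma}\label{count}
Suppose $a_1\cdots a_n=|G|$. Then for every large integer $q$, the monomial
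$$M_q:=(t_1t_2\,\xi_1\cdots\xi_n)^{q-1}\xi_1^q$$
occurs in the leading form of some element of $C$.
\end{Lemma}

\pf Fix a monomial order on $F[t_1,t_2,\xi_1,\dots,\xi_n]$. Let $\Sigma$ be the set of largest monomials of leading forms of homogeneous elements of $C$. It is closed under multiplication, and by (\ref{gr}) it has $\dim_FC_j$ members of degree $j$. So the number of its members of degree $\le N$ is asymptotic to $N^{n+2}/((n+2)!\,|G|)$. The number of all monomials of degree $\le N$ is asymptotic to $N^{n+2}/((n+2)!\,a_1\cdots a_n)$. Hence only $o(N^{n+2})$ of them lie outside $\Sigma$.

Suppose $M_q\notin\Sigma$. In each factorization $M_q=M'M''$, one factor lies outside $\Sigma$. So at least $q^{n+2}$ of the $2q^{n+2}$ divisors of $M_q$ lie outside $\Sigma$. They have degree $O(q)$, which is impossible for large $q$.\eop

We recall the Cartier operator \cite[\S1.3]{BK}. Let $q$ be a power of $p$. On a smooth variety there is a canonical additive operator $\Tr$ on differential forms of top degree. In any \'etale coordinates $z_1,\dots,z_N$, and for $0\le\gamma_i<q$, it satisfies
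\begin{equation}\label{cartier}
\Tr(h^qz^\gamma dz)=\begin{cases}h\,dz&\text{if }\gamma=(q-1,\dots,q-1),\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{Proposition}\label{equality}
If $a_1\cdots a_n=|G|$, then $R$ is a polynomial ring.
\end{Proposition}

\pf The subgroup generated by the pseudo-reflections has the same module $L_\Pi$ as $G$. By Lemma \ref{ineq} its order is at least $|G|$, so it is $G$. Hence $R$ is a U.F.D. \cite[Cor.~3.9.3]{BE}, and the canonical bundle of $Y_{\rm reg}$ has a nowhere vanishing section $\varpi$. Since $C$ is normal, the formula
$$\Tr(f\,dt\wedge\varpi)=\kappa(f)\,dt\wedge\varpi,\qquad dt:=dt_1\wedge dt_2,$$
on $\Pi\times Y_{\rm reg}$ defines a map $\kappa:C\to C$ for each $q$. In the same way, $\Tr(b\,dt)=\kappa_0(b)\,dt$ defines a map $\kappa_0$ on $B$ and on $B':=B[t_1^{-1}]$.

Suppose $R$ is not a polynomial ring. By Lemma \ref{ineq}, the image of $I$ in $L_\Pi$ is a proper graded submodule. We may therefore choose the basis so that
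\begin{equation}\label{bad}
\text{the image of $I$ lies in }B_+\xi_1+B\xi_2+\cdots+B\xi_n .
\end{equation}
Take a large power $q$ of $p$, and $f\in C$ as in Lemma \ref{count}. Then $f$ vanishes to order $m=n(q-1)+q$. Let $b_i\in B$ be the coefficient of $(\xi_1\cdots\xi_n)^{q-1}\xi_i^q$ in its leading form.

Lift $\xi_i$ to $y_i\in I[t_1^{-1}]$. Then $t_1,t_2,y_1,\dots,y_n$ are \'etale coordinates near the graph over $t_1\ne0$, and the completion along $I$ is $B'[[y_1,\dots,y_n]]$. Write $dt\wedge\varpi=u\,dt\wedge dy$. Both $\pi^*\varpi$ and $\xi_1\wedge\cdots\wedge\xi_n$ generate $\Lambda^n\mathcal E$ on $\Pi^\circ$. So $u$ is congruent modulo $I$ to a unit of $B$, and after scaling $\varpi$ we have $u\equiv1$. Thus $fu=\sum h_\gamma y^\gamma$ has the same leading form as $f$. By (\ref{cartier}),
$$\kappa(f)\,u=\sum_\beta\kappa_0\big(h_{q\beta+(q-1,\dots,q-1)}\big)\,y^\beta .$$
The term with $\beta=0$ vanishes because $n(q-1)<m$. The terms with $|\beta|=1$ involve only the leading form of $f$. Therefore $\kappa(f)\in I$, and its image in $L_\Pi$ is $\sum_i\kappa_0(b_i)\xi_i$. Now $(t_1t_2)^{q-1}$ occurs in $b_1$, so $\kappa_0(b_1)$ has a non-zero constant term. This contradicts (\ref{bad}).\eop

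\begin{Proposition}\label{free}
Suppose that $G$ is generated by pseudo-reflections, that $\Sing Y$ is empty or of codimension $\ge3$, and that $L(G)$ is free. Then $R$ is a polynomial ring.
\end{Proposition}

\pf We work in case (b), and write $X^\circ$ for $\Pi^\circ$. We have $H^1(X^\circ,\mathcal O)=0$ by the assumption on $\Sing Y$. Let $\mathcal P_m$ be the sheaf on $X^\circ$ given by the $S$-module $C/I^{m+1}$. In the exact sequence
$$0\to\Sym^m\mathcal E\to\mathcal P_m\to\mathcal P_{m-1}\to0$$
the first term is free. Hence $\xi_i\in\Gamma(\mathcal P_1)$ lifts to a compatible sequence of sections of the $\mathcal P_m$, all homogeneous of degree $a_i$.

Let $J\subset S\otimes S$ be the ideal of the diagonal. As $(S\otimes S)/J^{m+1}$ is a free $S$-module, our $m$-th section maps to an element of it. For $m\ge a_i$ the ideal $J^{m+1}$ is zero in degree $a_i$. So all these elements come from one $f\in S\otimes S$ of degree $a_i$.

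Let $g\in G$ be a pseudo-reflection, and pick $x\in X^\circ$ fixed by $g$. The automorphism $1\otimes g$ acts on the local ring $(\mathcal O,\mathfrak m)$ of $X\times X$ at $(x,x)$. For every $m$, $f$ is congruent modulo $J^{m+1}\mathcal O\subseteq\mathfrak m^{m+1}$ to a fraction of elements of $S\otimes R$, and such a fraction is fixed by $1\otimes g$. So $(1\otimes g)f-f\in\bigcap\mathfrak m^m=0$. Since such $g$ generate $G$, we get $f\in S\otimes R=C$.

The map from $\mathcal P_1=\mathcal O_{X^\circ}\oplus\mathcal E$ to the sheaf of $(S\otimes S)/J^2$ is injective. Hence $f$ has leading form $\xi_i$, and Lemma \ref{ineq} applies.\eop

\noindent\underline{\textbf{The proof of Theorem A:}}

The inequality is in Lemma \ref{ineq}. Suppose $R=F[f_1,\dots,f_n]$ with the $f_i$ homogeneous. By Lemma \ref{sheaf}, the $df_i$ give bases of $L(G)$ and of $L_\Pi$. So the $a_i$ are the degrees of the $f_i$, and their product is $|G|$. With Serre's theorem this proves $(1)\Rightarrow(2),(3)$. Proposition \ref{equality} is $(2)\Rightarrow(1)$. Finally, $(3)\Rightarrow(1)$ follows from Lemma \ref{local}(3) and Proposition \ref{free}.\eop

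\noindent\underline{\textbf{The proof of the Corollary:}}

Each non-trivial $G_H$ is generated by the orthogonal reflection in $H$. The bilinear form identifies $S\otimes V$ with the module of derivations of $S$, and $L_H$ with the derivations preserving the ideal of $H$. So $L(G)$ is the module of logarithmic derivations of the arrangement, with degrees raised by $1$. If it is free, then by Lemma \ref{sheaf} a basis restricts to a basis of $L_\Pi$, so $a_i=m_i+1$. Now apply Theorem A.\eop

\section{\bf Theorems B and C}

The following lemma goes back to Hironaka \cite{Hi}. We include the short proof.

\begin{Lemma}\label{frob}
Let $W$ be a vector space of finite dimension. Let $C\subseteq F[W]$ be a graded subalgebra, stable under translations, over which $F[W]$ is finite. Let $z_1,\dots,z_m$ be a basis of $W^*$ containing a basis of each of the subspaces $\{z\in W^*\mid z^{p^e}\in C\}$. Then $C=F[z_1^{q_1},\dots,z_m^{q_m}]$, where $q_i$ is the least power of $p$ with $z_i^{q_i}\in C$.
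\end{Lemma}

\pf Let $C'$ be generated by those $z_i^{q_i}$ for which $q_i$ exists. It is enough to show $C=C'$, since finiteness then forces all $q_i$ to exist. Otherwise take a homogeneous $f\in C-C'$ of least degree, with no monomial in $C'$. Its divided power derivatives of positive order lie in $C$, hence in $C'$.

Let $z^\alpha$ occur in $f$, and choose $i$ with $z_i^{\alpha_i}\notin C'$. Let $p^e$ be the exact power of $p$ dividing $\alpha_i$. Then $z_i^{p^e}\notin C'$ and $\binom{\alpha_i}{p^e}\ne0$ in $F$. Unless $z^\alpha=z_i^{p^e}$, some derivative of $f$ of positive order would contain $z_i^{p^e}$. So $f$ is the $p^e$-th power of a linear form, and $f\in C'$ by the choice of the basis. This is a contradiction.\eop

We also need a numerical fact.

\begin{Lemma}\label{numerical}
Let $d\ge0$ and $r\ge1$. Let $e_1,\dots,e_{d+r}$ and $m_1,\dots,m_r$ be positive integers with $m_l>e_i$ whenever $i\le l+d$. Put
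$$\Psi(s):=\frac{\prod_{i=1}^{d+r}(1-s\lambda^{e_i})}{\prod_{l=1}^r(1-s\lambda^{m_l})}=\sum_{i\ge0}\psi_is^i,\qquad\Theta:=\Psi(1)-\sum_{i=0}^d\psi_i .$$
Then $\Theta$ vanishes to order exactly $d$ at $\lambda=1$.
\end{Lemma}

\pf For $a\le d$ and $b\le r$, define $\Psi_{a,b}$ and $\Theta_{a,b}$ in the same way, with $(a,b)$ in place of $(d,r)$. For $a,b\ge1$,
$$\Psi_{a,b}=\Psi_{a,b-1}+s(\lambda^{m_b}-\lambda^{e_{a+b}})\Psi_{a-1,b},$$
and therefore $\Theta_{a,b}=\Theta_{a,b-1}+(\lambda^{m_b}-\lambda^{e_{a+b}})\Theta_{a-1,b}$. By induction the limits $\theta_{a,b}:=\lim_{\lambda\to1}\Theta_{a,b}/(\lambda-1)^a$ exist, and
$$\theta_{a,0}=0,\qquad\theta_{0,b}=\prod_{l\le b}\frac{e_l}{m_l}-1,\qquad\theta_{a,b}=\theta_{a,b-1}+(m_b-e_{a+b})\theta_{a-1,b}.$$
Hence $\theta_{a,b}<0$ whenever $b\ge1$.\eop

The main result of this section concerns a group whose singularities are confined to its fixed space.

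\begin{Theorem}\label{main}
Let $G$ be a $p$-group generated by transvections. Let $U\subset X$ be its fixed space, of dimension $d$ and codimension $c\ge2$. Suppose:
\begin{enumerate}
\item $S^{G_x}$ is a polynomial ring for each $x\notin U$;
\item $R$ is Cohen-Macaulay.
\end{enumerate}
Then $R$ is a complete intersection. If $d<c$, it is a polynomial ring.
\end{Theorem}

\pf Let $W\supsetneq U$ be a $G$-stable subspace of $X$. Then $G_W$ is normal in $G$, and $A_W:=S^{G_W}$ is a polynomial ring by (1). Let $C_W$ be the image of $A_W$ in $F[W]$. It is $G$-stable. Translations by $W$ commute with $G_W$, so Lemma \ref{frob} applies to $C_W$. We say that $\phi_1,\dots,\phi_i\in R$ \emph{cut out} $W$ if they belong to a set of basic invariants of $A_W$ and generate the kernel of $A_W\to C_W$.

\step{1}{Sections remain rings of invariants.}

Suppose $\phi_1,\dots,\phi_i$ cut out $W$, and $i\le c-2$. Let $G_W\subseteq N\subseteq G$ be a subgroup such that $X/N$ is Cohen-Macaulay, and smooth outside the image of $U$. We claim that
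\begin{equation}\label{section}
S^N/(\phi_1,\dots,\phi_i)=C_W^N .
\end{equation}
Call the left side $\bar R$. The $\phi_j$ vanish exactly on $W$, which has codimension $i$. So $\bar R$ is Cohen-Macaulay with irreducible spectrum. The map $X/G_W\to\mathbb A^i$ given by the $\phi_j$ is smooth, and it factors through $X/N$. Looking at tangent spaces, $X/N\to\mathbb A^i$ is smooth at every smooth point of $X/N$. Hence $\bar R$ is regular outside a set of codimension $c-i\ge2$, and so it is a normal domain.

A general point of $W$ has stabilizer $G_W$. So $X/G_W\to X/N$ is \'etale and Galois over the generic point of $\spec\bar R$, and the fibre there is the generic point of $\spec C_W$. Thus $\bar R\subseteq C_W^N$ is finite and birational, which proves (\ref{section}).

\step{2}{A flag through $U$.}

We construct $G$-stable subspaces $X=X_0\supset\cdots\supset X_{c-1}\supset U$ and homogeneous $\phi_1,\dots,\phi_{c-1}\in R$ such that $\phi_1,\dots,\phi_i$ cut out $X_i$.

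Suppose $W=X_i$ is given, with $i\le c-2$. Let $q$ be the least power of $p$ such that $x^q\in C_W$ for some non-zero $x\in W^*$ vanishing on $U$. These forms $x$, together with $0$, make up a $G$-module. Since $G$ is a $p$-group, we may take $x$ to be $G$-invariant. By Lemma \ref{frob}, $x^q$ is a minimal generator of $C_W$. By (\ref{section}) it lifts to a homogeneous $\phi_{i+1}\in R$. Set $X_{i+1}:=\ker x$.

The elements $\phi_1,\dots,\phi_{i+1}$ are linearly independent modulo $(A_W)_+^2$. Hence they are so modulo $(A_{X_{i+1}})_+^2$, because $A_{X_{i+1}}\subseteq A_W$. They therefore belong to a set of basic invariants of $A_{X_{i+1}}$, and generate a prime ideal of height $i+1$. This ideal lies in the kernel of restriction to $X_{i+1}$, which has the same height. So they cut out $X_{i+1}$.

\step{3}{One more invariant.}

Set $U':=X_{c-1}$, $N:=G_{U'}$ and $A:=S^N$. Let $z$ be a linear form on $U'$ with kernel $U$. It is $G$-invariant. Let $z^k$ be its least positive power in $C_{U'}$. By Lemma \ref{frob} this is a minimal generator of $C_{U'}$. Let $\phi_c\in A$ be a homogeneous lift. We claim that $\phi_c\in R$.

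Let $g\in G-N$ be a transvection, with fixed hyperplane $H$. Then $H\cap U'=U$. The image of $H$ in $\spec A$ is defined by a homogeneous prime element $\delta$. The zero set of $\delta$ in $X$ is $N\cdot H$, which meets $U'$ in $U$. So $\delta|_{U'}$ is a non-zero multiple of a power of $z$, and $\deg\delta\ge k$. Now $g\phi_c-\phi_c\in A$ has degree $k$ and vanishes on $H$, so it is a scalar multiple of $\delta$. It also vanishes on $U'$, so it is zero. The claim follows, as $G$ is generated by transvections.

We thus have
\begin{equation}\label{tower}
B:=F[\phi_1,\dots,\phi_c]\subseteq R\subseteq A=B[\ell_1,\dots,\ell_d]
\end{equation}
with homogeneous $\ell_j$. The common zero set of $\phi_1,\dots,\phi_c$ is $U$. As in Step 1, $Y\to\spec B$ is smooth of relative dimension $d$ over the complement of the origin.

\step{4}{$R$ is a complete intersection.}

Let $W:=X_{c-2}$ and $C:=C_W$. By (\ref{section}),
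$$D:=C^G=R/(\phi_1,\dots,\phi_{c-2}),\qquad A':=C^N=A/(\phi_1,\dots,\phi_{c-2}).$$
So $D$ is Cohen-Macaulay and $A'$ is a polynomial ring. It suffices to show that $D$ is a complete intersection.

Let $\zeta=x^q$ be the restriction of $\phi_{c-1}$ to $W$, so that $\ker x=U'$. Complete $x$ to a basis $x,y$ of the forms on $W$ vanishing on $U$. By Lemma \ref{frob} and the minimality of $q$, we have $C=F[\zeta,w_0,\dots,w_d]$. Here each $w_j$ is a $p$-power of a linear form, and $w_0=y^{q'}$ with $q'\ge q$.

Let $K\subseteq G$ be the subgroup acting trivially on $W/U$. A transvection outside $K$ adds to $y$ a non-zero multiple of $x$. Its fixed space in $W$ is then $U'$, so it lies in $N$. Hence $G=NK$. The group $N$ acts on each affine hyperplane $x={\rm const}$ of $W$ by translations. The group $K$ acts on each coset of $U$ by translations.

The $N$-orbit of $w_0$ is $w_0+\Lambda x^{q'}$ for an additive subgroup $\Lambda\subset F$. Let $\nu$ be the product of this orbit. Then $\nu\in D$, and $\nu$ is an additive polynomial in $w_0$ over $F[\zeta]$, separable where $\zeta\neq0$. The common zero set of $\zeta$ and $\nu$ is $U$. So both $A'$ and $D$ are free over $T:=F[\zeta,\nu]$.

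Consider the operation $(u,v,w)\mapsto u-v+w$ on triples of points of $W$ having the same value of $x$. Since the $w_j$ are additive, it gives an $F[\zeta]$-algebra map from $C$ to the third tensor power of $C$ over $F[\zeta]$. Because $N$ acts by translations, this map takes $A'$ into the $N^3$-invariants. These form the third tensor power of $A'$, by flatness. As $\nu$ is additive, we obtain a map of graded $T$-algebras
$$\mu:A'\to A'\otimes_TA'\otimes_TA' .$$

We claim that $\mu(D)$ is fixed by $K^3$. The map $\spec C\to\spec T$ is smooth where $\zeta\ne0$, hence so is $\spec A'\to\spec T$. The target of $\mu$ is free over $T$, and therefore reduced. So the claim can be checked at closed points with $\zeta\neq0$. Such a point is represented by $u,v,w\in W$ with the same values of $x$ and $\nu$. After moving $v$ and $w$ by $N$, all three have the same value of $y$. Then $u$, $v$, $w$ and $u-v+w$ lie in one coset of $U$. So for $g_i\in K$,
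$$g_1u-g_2v+g_3w=g_1g_2^{-1}g_3(u-v+w),$$
and the claim follows.

Since $A'$ and $D$ are free over $T$, the $K^3$-invariants are $D\otimes_TD\otimes_TD$. So $\mu$ defines a ternary operation $[\cdot,\cdot,\cdot]$ on $\spec D$ over $T$. The identities
$$[u,v,v]=u=[v,v,u],\qquad[[u,v,w],v',w']=[u,v,[w,v',w']]$$
hold for $C$, hence for $A'$. They hold for $D$ because its tensor powers over $T$ embed in those of $A'$. Let $o$ be the vertex of $\spec D/(\zeta,\nu)$. The product $[u,o,w]$ makes $D/(\zeta,\nu)$ a connected graded commutative Hopf algebra of finite type. By Borel's theorem \cite[Thm.~7.11]{MM}, applied with degrees doubled, it is a tensor product of algebras with one generator each. So it is a complete intersection. Since $\zeta,\nu$ is a regular sequence, so are $D$ and $R$.

\step{5}{The degrees of the relations.}

Suppose from now on that $c\ge d+1$ and that $R$ is not a polynomial ring. Regard $B$ as the quotient $A/(\ell_1,\dots,\ell_d)$, and let $I$ be the kernel of $R\to B$. Choose minimal homogeneous generators $y_i\in I$ of the $B$-algebra $R$. By Step 4,
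$$R=B[y_1,\dots,y_{d+r}]/(\rho_1,\dots,\rho_r),\qquad r\ge1,$$
with $\rho_1,\dots,\rho_r$ a homogeneous regular sequence. Let $e_i:=\deg y_i$ and $m_l:=\deg\rho_l$, both in increasing order. Define $\Psi$ and $\Theta$ as in Lemma \ref{numerical}.

The parts of the $\rho_l$ that are linear in the $y_i$ form an $r\times(d+r)$ matrix. Its entries lie in $B_+$, and it presents $\omega:=I/I^2$. By Step 3, $\omega$ is locally free of rank $d$ away from the origin of $\spec B$. So the first $l$ rows have rank $l$ away from the origin. Suppose their non-zero entries lie in $j$ columns. The $l\times l$ minors generate an ideal of height at most $j-l+1$ \cite{EN}, so $j\ge l+c-1\ge l+d$. Thus some entry in the first $l$ rows, in a column of index $\ge l+d$, is non-zero. It has positive degree, and hence $m_l>e_{l+d}$. By Lemma \ref{numerical}, $\Theta$ vanishes to order exactly $d$ at $\lambda=1$.

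\step{6}{The conclusion of the proof.}

For a finitely generated graded $B$-module $M$ put $\chi(M):=\Hilb(M)/\Hilb(B)$. This is a Laurent polynomial, whose value at $1$ is the rank of $M$. Modulo $(1-\lambda)^c$ it depends only on the graded sheaf of $M$ away from the origin, and it is additive on sequences that are exact there. The Koszul-type resolution of $\Lambda^i\omega$ given by the presentation of $\omega$ is such a sequence. It shows that $(-1)^i\chi(\Lambda^i\omega)\equiv\psi_i$ modulo $(1-\lambda)^c$.

Away from the origin, $A$ is locally free of rank $|G/N|$ over $R$, and $I$ defines a section of a smooth map. So $A/IA$ is a finite $B$-module of rank $|G/N|$, and away from the origin
$$\Tor_i^A(A/IA,B)\cong\Tor_i^R(B,B)\cong\Lambda^i\omega .$$
Compute the left side from the Koszul complex of $\ell_1,\dots,\ell_d$. With $E:=\prod_{j=1}^d(1-\lambda^{\deg\ell_j})$, we get
$$\chi(A/IA)\,E\equiv\sum_{i=0}^d\psi_i\pmod{(1-\lambda)^c}.$$
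On the other hand, (\ref{tower}) gives
$$\Psi(1)=\frac{\Hilb(B)}{\Hilb(R)}=\frac{\Hilb(A)}{\Hilb(R)}\,E .$$
Both $\Hilb(A)/\Hilb(R)$ and $\chi(A/IA)$ take the value $|G/N|$ at $\lambda=1$, and $E$ vanishes there to order $d$. Since $c\ge d+1$, it follows that $\Theta$ vanishes to order at least $d+1$. This contradicts Step 5.\eop

\noindent\underline{\textbf{The proof of Theorem C:}}

By Lemma \ref{local}(3), $Z=\pi(U)$, where $U$ is maximal among the fixed spaces for which $S^{G_U}$ is not a polynomial ring. The fixed space of $G_U$ is $U$. By maximality, $G_U$ satisfies condition (1) of Theorem \ref{main}. By Lemma \ref{local}(2) it satisfies condition (2).

The next argument is that of \cite{Br}. A $p$-group with Cohen-Macaulay invariants is generated by elements whose fixed spaces have codimension $\le2$ \cite[Cor.~3.7]{K1}. Since $U$ has codimension $\ge3$, each such element of $G_U$ fixes a point outside $U$. By Serre's theorem it is a product of transvections of $G_U$.

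So Theorem \ref{main} applies to $G_U$. It shows that $\dim U\ge n-\dim U$ and that $S^{G_U}$ is a complete intersection. By Lemma \ref{local}(2), $Y$ is a complete intersection at a general point of $Z$.\eop

\noindent\underline{\textbf{The proof of Theorem B:}}

The last assertion follows from Lemma \ref{local}(3), and necessity follows from Serre's theorem. Assume (1) and (2). A component of $\Sing Y$ would have dimension $<n/2$, and so codimension $>n/2\ge2$. This contradicts Theorem C. Hence $R$ is regular, and being graded it is a polynomial ring.\eop

\begin{Remark}
Theorem \ref{main} also gives Braun's theorem that a $p$-group generated by transvections has polynomial invariants when $n=3$. Indeed $R$ is then Cohen-Macaulay \cite{ES}. The only case not covered by Lemma \ref{local}(4) is $d=1$, $c=2$, and there that lemma gives condition (1).
\end{Remark}

Our first example produces singular loci of every codimension.

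\begin{Example}\label{hyper}
Let $V$ have basis $t_1,\dots,t_c,z_1,\dots,z_d$, with $c\ge2$. Let $W_0$ be the $\mathbb F_p$-span of the $t_i$, and let $\epsilon:W_0\to\mathbb F_p$ be linear with all $\epsilon(t_i)=1$. Choose subspaces $W_1,\dots,W_d\subset W_0$ not contained in $\ker\epsilon$. The group $\tilde G:=\prod_{j=1}^dW_j$ acts by $z_j\mapsto z_j+w_j$, fixing the $t_i$. Let $G$ be the subgroup of index $p$ given by $\sum\epsilon(w_j)=0$. Set
$$u_j:=\prod_{w\in W_j,\ \epsilon(w)=0}(z_j+w),\qquad\delta_j:=\prod_{w\in W_j,\ \epsilon(w)=1}w .$$
Let $\delta$ be the least common multiple of the $\delta_j$, and $\beta_j:=\delta/\delta_j$.

The group $\tilde G$ acts by $u_j\mapsto u_j+\epsilon(w_j)\delta_j$. So $S^{\tilde G}=F[t,Q_1,\dots,Q_d]$ with $Q_j:=u_j^p-\delta_j^{p-1}u_j$. The element $P:=\sum\beta_ju_j$ is fixed by $G$ but not by $\tilde G$, and
$$P^p-\delta^{p-1}P=\sum_j\beta_j^pQ_j .$$
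Suppose that the common zero set of the $\beta_j$ is $t=0$. Then this hypersurface is singular exactly where $t=0$. It is therefore normal, and equal to $Y$. The assumption holds in the following cases.

(i) The $W_j$ are all the hyperplanes of $W_0$ other than $\ker\epsilon$. Indeed, at a point with $t\ne0$ the vanishing forms of $W_0$ make up a proper subspace. If it lies in $\ker\epsilon$ then $\delta\neq0$ at that point. Otherwise it lies in some $W_j$, and then $\beta_j\ne0$.

(ii) $c=d=2$ and $W_j=\mathbb F_pt_j$. Here $\beta_1=t_2$ and $\beta_2=t_1$.

(iii) $p=2$, $c=d=3$, and $W_j$ is spanned by the $t_i$ with $i\ne j$. Here $\beta_j=t_j$.

Case (i) gives a singular locus of arbitrary codimension $c$, with $d=(p^c-p)/(p-1)$. For $c\ge3$ the group is generated by transvections, by the proof of Theorem C. Cases (ii) and (iii), with or without a trivial summand added to $V$, have singular locus of dimension $\lceil n/2\rceil$ for $n=4,5,6,7$.
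\end{Example}

The second example shows that condition (2) of Theorem B cannot be replaced by generation by transvections. It also illustrates Theorem A.

\begin{Example}
Let $p=2$ and let $V$ have basis $t_1,t_2,t_3,z_1,z_2$. Choose linear forms $\alpha_1,\dots,\alpha_5$ in the $t_i$, any three of them independent. Let $v_1,\dots,v_5\in F^2$ be the columns of a $2\times5$ matrix whose rows span the relations among the $\alpha_j$. Any two of the $v_j$ are independent. Let $g_j$ be the transvection $z\mapsto z+\alpha_jv_j$, fixing the $t_i$, and let $G:=\langle g_1,\dots,g_5\rangle$.

Since $g_1\cdots g_5=1$, the group consists of $1$, the five $g_j$ and the ten $g_ig_j$. The stabilizer of a point with $t\ne0$ is $1$, $\langle g_j\rangle$ or $\langle g_i,g_j\rangle$, and each of these has polynomial invariants. The determinant of $L_\Pi\subset F[\Pi]\otimes V$ is $\alpha_1\cdots\alpha_5$, so $\sum(a_i-1)=5$. As $dt_1,dt_2,dt_3\in L_\Pi$, three of the $a_i$ are $1$, and the other two have sum $7$. Hence
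$$a_1\cdots a_5\le12<16=|G| .$$
So $S(V)^G$ is not a polynomial ring, although its singular locus has dimension $2<n/2$. By Theorem B it is not Cohen-Macaulay.
\end{Example}

\end{document}
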